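# Milnor fibers, residues and the minimal degree of gradient maps

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $h$ be a homogeneous polynomial of degree $d$, with zero set $V\subset\mathbb P^n$ and complement $D(h)$. The main theorem of Dimca and Papadima [DP, Th. 1] says that $D(h)$ is built, up to homotopy, from a generic hyperplane section by attaching $\deg(\operatorname{grad}(h))$ cells of dimension $n$. It leaves open how few cells there can be. For a cone there are none. With nonisolated singularities a single cell may suffice, however large $d$ is [CRS]. This paper treats the remaining case, where $V$ has isolated singularities and is not a cone.

Extending Dolgachev's work on plane curves [Do], Dimca and Papadima conjectured that at least two cells are then needed when $n,d>2$. This was proved by Huh [Hu]. Siersma, Steenbrink and Tibăr [SST] showed that a given number of cells occurs for only finitely many pairs $(n,d)$ with $d\ge3$. Their estimates give lower bounds which grow at most linearly in $n$ and in $d$.

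Theorem 1 finds the true order of growth, together with the optimal constant. The least number of cells is
$$\left(\tfrac12+o(1)\right)(d-1)^{n-1}\qquad(d\to\infty),$$
uniformly in $n$, and it always exceeds $\frac16(d-1)^{n-1}$. Theorem 3 bounds a Betti number of the Milnor fiber of $h$. It also extends to all dimensions Płoski's bound [P] for the Milnor number of a point on a plane curve.

The constant $\frac12$ comes from an isotropic subspace. We represent the $(n-1)$-st cohomology of the Milnor fiber by vector fields, and show that a certain residue pairing vanishes on them. The kernel of this pairing is then estimated with the help of a Wronskian and of Bogomolov's inequality.

## 1. The main results

Throughout, $n\ge2$, $d\ge3$, and $h\in\mathbb C[x_0,\dots,x_n]$ is homogeneous of degree $d$. We assume that **$V:h=0$ has only isolated singularities and is not a cone**. Write $h_i=\partial h/\partial x_i$, and let $k$ be the degree of
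$$\operatorname{grad}(h):D(h)\to\mathbb P^n,\qquad x\mapsto(h_0(x):\dots:h_n(x)).$$
Let $\mu_p$ be the Milnor number of $V$ at $p$. By [DP, §3],
$$k=(d-1)^n-\sum_p\mu_p.\tag{1}$$

**Theorem 1.** *For a generic hyperplane $H$, the number $k=\deg(\operatorname{grad}(h))$ of $n$-cells which have to be attached to $D(h)\cap H$ to obtain $D(h)$ satisfies*
$$k>\frac{(d-1)^n}{4d}\qquad\text{and}\qquad k>\left(1-\sqrt[3]{3/d}\right)\frac{(d-1)^n}{2d}.$$
*For all $n$ and $d$ there is a hypersurface as above with $k=\lfloor d/2\rfloor(d-1)^{n-2}$.*

Let $k(n,d)$ be the least value of $k$ for given $n$ and $d$. The next statement is immediate from Theorem 1 and (1).

**Corollary 2.** *The ratio $k(n,d)/(d-1)^{n-1}$ lies in $(\frac16,\frac23]$, and tends to $\frac12$ as $d\to\infty$, uniformly in $n$. In particular, the largest total Milnor number of such a hypersurface is*
$$(d-1)^n-\left(\tfrac12+O(d^{-1/3})\right)(d-1)^{n-1},$$
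*with an absolute implied constant.*

For comparison, it is shown in [SST, §4] that, for $k\ge3$,
$$n<\max\{k,\,5+3\log_2k\},\qquad d<\max\Big\{2+\ell,\ \frac{(n+\ell)(k+2)}{n-1}\Big\},$$
where $\ell$ is the least integer with $\binom{n+\ell}{n}>k$. Corollary 2 replaces these by $(d-1)^{n-1}<6k$.

Huh's inequality [Hu, Th. 2], extended in [ST], says that $k$ is at least the Milnor number of a generic hyperplane section through any one singular point. We use it only to know that $k>0$. For $n=2$, the exact value $k(2,d)=\lfloor d/2\rfloor$ is due to Shin [Sh].

When there are few singular points we can be more precise. Let $F=\{h=1\}\subset\mathbb C^{n+1}$ be the Milnor fiber.

**Theorem 3.** *Suppose that $V$ has $s\ge1$ singular points. Then:*

(i) $b_{n-1}(F)\le\frac12\big((d-1)^n+(s-1)k\big)$;

(ii) $k\ge(d-1)^n/(2d+s-1)$;

(iii) $\mu_p\le\left(1-\frac1{2d}\right)(d-1)^n$ *for every singular point $p$.*

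A cone with an isolated vertex has $b_{n-1}(F)=(d-1)^n$. By (i), every other hypersurface with one singular point has at most half of this. The statement is similar in spirit to Xiao's bound [X] for the irregularity of a surface fibered over $\mathbb P^1$. For $n=2$, part (iii) rounds to Płoski's bound $\mu_p\le(d-1)^2-\lfloor d/2\rfloor$.

For $s=1$, part (ii) reads $k\ge(d-1)^n/(2d)$, with no error term. We do not know whether this inequality holds for all $s$; see Remark 15.

## 2. Polar curves and polar surfaces

Put $e=d-1$ and $N=e^n$. If $V$ is smooth then $k=N$, so we assume that $V$ is singular. The letter $p$ always denotes a singular point. Let $J_p\subset\mathcal O_p=\mathcal O_{\mathbb P^n,p}$ be the ideal generated by the $h_i$, and let $\tau_p$ be its colength, the Tjurina number. Set $\mu=\sum\mu_p=N-k$ and $\tau=\sum\tau_p\le\mu$. We write $\partial_ph$ for the derivative of $h$ along a vector representing $p$.

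A *syzygy* of degree $j$ is a vector field $\theta=\sum\theta_i\partial_i$ such that $\theta(h)=0$ and the $\theta_i$ are forms of degree $j$. Fix a nonzero syzygy $\vartheta$ of the least possible degree $r$. Since $V$ is not a cone, $r\ge1$. Put
$$\rho=\min\{r/e,\,1/2\}.$$

Choose a smooth projective variety $X$ and a birational morphism $\pi:X\to\mathbb P^n$, which is an isomorphism outside $\operatorname{Sing}V$, such that near each fiber $\pi^{-1}(p)$
$$J_p\mathcal O_X=\mathcal O(-E_p),\qquad\big((\partial_ph)+J_p^2\big)\mathcal O_X=\mathcal O(-E_p-M_p).$$
Here $E_p$ and $M_p$ are divisors supported on $\pi^{-1}(p)$, with $0\le M_p\le E_p$. Put $E=\sum E_p$ and $M=\sum M_p$, and denote also by $H$ the pull-back of the hyperplane class. The $h_i$ induce sections $\xi_i$ of
$$P=eH-E$$
without common zeros. They define a morphism $\gamma:X\to\mathbb P^n$ of degree $k>0$.

All these data are defined over a countable algebraically closed field $\mathbb K_0\subset\mathbb C$. We now make a linear change of coordinates whose matrix entries are algebraically independent over $\mathbb K_0$. Let $\mathbb K$ be the field they generate over $\mathbb K_0$. Thus the new coordinates are generic. Local computations are made in the chart $x_0=1$, which contains $\operatorname{Sing}V$, and there
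$$\partial_ph=h_0+\sum_{i\ge1}x_i(p)h_i.$$

By Bertini's theorem,
$$\Sigma=\{\xi_3=\dots=\xi_n=0\},\qquad C=\{\xi_2=\dots=\xi_n=0\}$$
are a smooth connected surface and a smooth connected curve in $X$. For $n=2$ we have $\Sigma=X$. The curve $C$ is the normalization of the polar curve $\{h_2=\dots=h_n=0\}\subset\mathbb P^n$, which is a reduced complete intersection. Let $R_p$ be the local ring of the polar curve at $p$.

Intersection numbers of two divisors are taken on $\Sigma$. We have
$$H^2=e^{n-2},\qquad H\cdot E=H\cdot M=0,\qquad P^2=k,\qquad E^2=k-N.$$
Define $\kappa_p=P\cdot M_p=C\cdot M_p$ and $\kappa=\sum\kappa_p$.

**Lemma 4.** (i) *For generic $c\in\mathbb C$, the element $\sigma_p=\partial_ph+ch_1^2$ is a nonzerodivisor in $R_p$, of colength $\mu_p+\kappa_p$.*

(ii) $0\le\kappa_p\le\min\{k,\mu_p\}$.

(iii) $M^2\ge-N$.

*Proof.* The colength of a nonzerodivisor in $R_p$ is the sum of its orders at the points of $C$ over $p$. The generic section $\xi_1$ does not vanish at these points, so $C\cdot E_p=\dim R_p/(h_1)=\mu_p$. At each of these points the order of $\sigma_p$ is the smaller of the orders of $\partial_ph$ and $h_1^2$. This is the multiplicity of $(E_p+M_p)|_C$, which proves (i).

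The divisor $M_p$ is contained both in $E_p$ and in the zero divisor of $\xi_0+\sum x_i(p)\xi_i$, a section of $P$. Since $P$ is nef, (ii) follows.

The line bundle $\mathcal O(-E-M)$ is generated by sections near $E$, and $E-M$ is effective. Hence $(E+M)\cdot(E-M)\le0$, that is, $M^2\ge E^2\ge-N$. ∎

## 3. Milnor fibers, syzygies and residues

Put $f=h(1,x_1,\dots,x_n)$ and $g=h(0,x_1,\dots,x_n)$, with partial derivatives $f_i$ and $g_i$. The form $g$ has an isolated singularity. So $F_0=F\cap\{x_0=0\}$ is homotopy equivalent to a bouquet of $N$ spheres $S^{n-1}$.

Lift the cells of [DP, Th. 1] to the $d$-fold covering $F\to D(h)$. This shows that $F$ is obtained from $F_0$ by attaching $dk$ cells of dimension $n$. Therefore the restriction $H^{n-1}(F)\to H^{n-1}(F_0)$, with complex coefficients, is injective, and
$$w:=b_{n-1}(F)\ge N-dk.\tag{2}$$
Related comparisons with the cohomology at infinity were used to bound $k$ in [D], [A] and [SST]. Our aim is an upper bound for $w$.

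We first recall the pole order filtration $\mathcal P$. Let $\Delta$ be the Euler field, and give $x_i$ and $\mathrm dx_i$ degree one. For $1\le a\le d$, let $H^{n-1}(F)_a$ be the monodromy eigenspace represented by forms of degree congruent to $a$ modulo $d$. For $0\le q\le n-1$, the subspace $\mathcal P^qH^{n-1}(F)_a$ consists of the classes of the homogeneous polynomial $(n-1)$-forms $\eta$ with
$$\deg\eta=m:=a+(n-1-q)d,\qquad\iota_\Delta\eta=0,\qquad\mathrm d(h^{-m/d}\eta)=0.$$
Also $\mathcal P^n=0$. The Hodge filtration $\mathcal F$ satisfies $\mathcal F^q\subset\mathcal P^q$; see [DD] and [DS, (4.4.8)]. On $H^{n-1}(F_0)$ the two filtrations coincide [G], [St].

The next proposition is a variant of the known relation between syzygies and Milnor fiber cohomology; compare [DS].

**Proposition 5.** *There is a graded vector space $W=\bigoplus W_j$ of dimension $w$, where $W_j$ consists of divergence-free syzygies of degree $j$, such that the map*
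$$W\to\mathbb C[x_1,\dots,x_n]/(g_1,\dots,g_n),\qquad\theta\mapsto\theta_0|_{x_0=0},$$
*is injective.*

*Proof.* Let $\Omega=\mathrm dx_0\wedge\dots\wedge\mathrm dx_n$. A form $\eta$ as above can be written as $\iota_\Delta\iota_\theta\Omega$, where $\theta$ has coefficients of degree $m-n$. Replacing $\theta$ by $\theta-\frac1m(\operatorname{div}\theta)\Delta$, we may assume that $\operatorname{div}\theta=0$. Cartan's formula gives
$$\mathrm d\big(h^{-m/d}\iota_\Delta\iota_\theta\Omega\big)=h^{-m/d-1}\Big(\frac md\,\theta(h)-h\operatorname{div}\theta\Big)\iota_\Delta\Omega.\tag{3}$$
Hence $\theta(h)=0$.

For each pair $(a,q)$, choose a basis of a complement of $\mathcal F^{q+1}$ in $\mathcal F^qH^{n-1}(F)_a$. Represent its elements by syzygies in this way, and let $W_{m-n}$ be their span. Different pairs give different degrees, so $\dim W=w$.

Let $\theta\in W_{m-n}$ and $\varphi=\theta_0|_{x_0=0}$. The class of $\theta$ restricts on $F_0$ to the class of $\varphi\,\iota_\Delta(\mathrm dx_1\wedge\dots\wedge\mathrm dx_n)$. Suppose that $\varphi\in(g_1,\dots,g_n)$. Then either $\varphi=0$, or $m>d$ and the analogue of (3) for $g$ lowers the degree of this form by $d$ within its class. In both cases the restricted class lies in $\mathcal P^{q+1}=\mathcal F^{q+1}$. Restriction is injective and strict for $\mathcal F$, so the class of $\theta$ lies in $\mathcal F^{q+1}$. Thus $\theta=0$. ∎

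To a syzygy $\theta$ of degree $j$ we attach a function and a vector field on the chart $x_0=1$:
$$\omega=\theta_0,\qquad v=\sum_{i\ge1}(x_i\theta_0-\theta_i)\partial_i.$$
Euler's identity gives $\theta(\varphi)=(\deg\varphi)\,\omega\varphi-v(\varphi)$ for every form $\varphi$. It also gives
$$v(f)=d\,\omega f,\qquad\operatorname{div}v=m\omega-\operatorname{div}\theta,\qquad\text{where } m=n+j.\tag{4}$$
Differentiating the first equality, we get
$$v(f_i)=d\,\omega f_i+d\,(\partial_i\omega)f-\sum_l(\partial_iv_l)f_l.\tag{5}$$

Let $Q_p=\mathcal O_p/(f_1,\dots,f_n)=R_p/(h_1)$ be the Milnor algebra. Then $\mathcal O_p/J_p=Q_p/(f)$. By (4), the assignment $\theta\mapsto\omega$ extends to a linear map
$$W\longrightarrow\bigoplus_p\operatorname{Ann}_{Q_p}(f).\tag{6}$$

This map is injective. Indeed, by (4), $\omega$ vanishes in the Milnor algebra of each critical point of $f$ outside $V$. If it also vanishes in every $Q_p$, then it lies in the polynomial ideal $(f_1,\dots,f_n)$. The $g_i$ form a regular sequence, so the leading form of $\omega$ lies in $(g_1,\dots,g_n)$. By Proposition 5, the top degree component of $\theta$ must then be zero.

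Let
$$\operatorname{Res}_p(\varphi)=\frac1{(2\pi i)^n}\int_{|f_1|=\dots=|f_n|=\varepsilon}\frac{\varphi\,\mathrm dx}{f_1\cdots f_n}$$
be the Grothendieck residue, where $\mathrm dx=\mathrm dx_1\wedge\dots\wedge\mathrm dx_n$. It defines a perfect pairing on $Q_p$ [GH, Ch. 5], hence a perfect pairing between $\mathcal O_p/J_p$ and $\operatorname{Ann}_{Q_p}(f)$.

**Lemma 6.** *Let $\theta,\theta'\in W$ be homogeneous, with associated data $(\omega,v,m)$ and $(\omega',v',m')$. For every $\varphi\in\mathcal O_p$,*
$$\operatorname{Res}_p\big(v(\varphi)\,\omega'\big)=(nd-m-m')\operatorname{Res}_p(\varphi\,\omega\omega').$$

*Proof.* By Stokes' theorem, the divergence of $\varphi\omega'v/(f_1\cdots f_n)$ integrates to zero over the residue cycle. That is,
$$\operatorname{Res}_p\big(v(\varphi)\omega'+\varphi\,v(\omega')+m\varphi\omega\omega'\big)=\sum_i\frac1{(2\pi i)^n}\int\frac{\varphi\,\omega'v(f_i)}{f_i}\,\frac{\mathrm dx}{f_1\cdots f_n}.$$
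By (5) and the equality $d\,\omega'f=v'(f)$,
$$\omega'v(f_i)=d\,\omega\omega'f_i+\sum_l(v'_l\,\partial_i\omega-\omega'\partial_iv_l)f_l.$$
A term with $l\ne i$ gives an integrand with no pole along $f_l=0$, so its integral is zero. The right-hand side of the first equality is therefore the residue of $\varphi\big((nd-m)\omega\omega'+v'(\omega)\big)$.

The field $\omega'v-\omega v'$ annihilates $f$. Since the $f_l$ form a regular sequence, its components are $\sum_lc_{il}f_l$ for a skew-symmetric matrix $(c_{il})$. Its divergence is therefore zero in $Q_p$. This means that $v'(\omega)-v(\omega')=(m-m')\omega\omega'$ in $Q_p$, and the lemma follows. ∎

We also need the $V$-filtration $\mathcal V$ on $Q_p$. It is induced from the Brieskorn lattice of $f$ at $p$, and is indexed so that an eigenvector of $\partial_tt$ with eigenvalue $\alpha$ lies in $\mathcal V^\alpha$. It has the following two known properties.

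(V1) $\operatorname{Res}_p(\mathcal V^\alpha\cdot\mathcal V^\beta)=0$ if $\alpha+\beta>n$.

(V2) $\mathfrak m_p\mathcal V^\alpha\subset\mathcal V^{>\alpha}$, where $\mathfrak m_p$ is the maximal ideal.

For (V1) see [Sa2, §2] or [JKSY2, §2]. For (V2), note that $\mathcal V$ is induced by the microlocal $V$-filtration ([DS, 4.11], [JKSY1, Prop. 1.4]). Its graded pieces are thus quotients of Hodge graded pieces of the vanishing cycle module. That module is supported at $p$, so these pieces are killed by $\mathfrak m_p$ [Sa1, 3.2.6].

Put $y_p=x_1-x_1(p)x_0$, a linear form vanishing at $p$. The following is the central point of the paper.

**Proposition 7.** *For all $\theta,\theta'\in W$,*
$$\sum_p\operatorname{Res}_p\big(\theta(y_p)\,\omega'\big)=0.$$

*Proof.* We may assume that $\theta$ and $\theta'$ are homogeneous. Since $\theta(y_p)=y_p\omega-v(y_p)$, Lemma 6 gives
$$\operatorname{Res}_p\big(\theta(y_p)\omega'\big)=(m+m'+1-nd)\operatorname{Res}_p(y_p\omega\omega').$$
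This settles the case $m+m'=nd-1$.

Suppose that $m+m'\ge nd$. By (4),
$$\mathrm d(\iota_v\mathrm dx)=m\,\omega\,\mathrm dx,\qquad\mathrm df\wedge\iota_v\mathrm dx=d\,\omega f\,\mathrm dx.$$
So the class of $\omega\,\mathrm dx$ in the Brieskorn lattice is annihilated by $\partial_tt-m/d$. Hence $\omega\in\mathcal V^{m/d}$, and likewise $\omega'\in\mathcal V^{m'/d}$. By (V2) and (V1), each $\operatorname{Res}_p(y_p\omega\omega')$ vanishes.

Suppose finally that $m+m'\le nd-2$. Lemma 6 with $\varphi=1$ gives $\operatorname{Res}_p(\omega\omega')=0$. Therefore
$$\sum_p\operatorname{Res}_p(y_p\omega\omega')=\sum_p\operatorname{Res}_p(x_1\omega\omega').$$
The critical points of $f$ outside $V$ have zero residue, so we may sum over all critical points of $f$. The $f_i$ have no common zero at infinity, and
$$\deg(x_1\omega\omega')\le m+m'-2n+1<n(d-2).$$
The sum is zero by the Euler–Jacobi theorem [GH, Ch. 5]. ∎

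Let $K$ be the kernel of the linear map
$$W\to\bigoplus_p\mathcal O_p/J_p,\qquad\theta\mapsto(\theta(y_p))_p.$$
By Proposition 7, its image is orthogonal to the image of (6), for a perfect pairing between spaces of dimension $\tau$. Hence
$$2w\le\tau+\dim K.\tag{7}$$

Reducing the equation $\theta(h)=0$ modulo $h_2,\dots,h_n$, we also obtain
$$\omega\,\partial_ph+\theta(y_p)\,h_1=0\quad\text{in }R_p.\tag{8}$$
This holds for every syzygy, and by linearity for every $\theta\in W$.

**Proposition 8.** *We have $2w\le N-k+\kappa$. Consequently,*
$$N\le(2d-1)k+\kappa.\tag{9}$$

*Proof.* Take $c$ and $\sigma_p$ as in Lemma 4. For $\theta\in K$, put $b_p=\theta(y_p)-c\,\omega h_1\in J_pR_p$. By (8), $\omega\sigma_p+b_ph_1=0$. If $b_p\in(\sigma_p)$, it follows that $\omega\in(h_1)$, that is, $\omega=0$ in $Q_p$.

Since (6) is injective, $\theta\mapsto(b_p)_p$ embeds $K$ into $\bigoplus_pJ_pR_p/(\sigma_p)$. By Lemma 4(i), this space has dimension $\mu+\kappa-\tau$. Now (7) gives $2w\le\mu+\kappa$, and (2) gives (9). ∎

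*Proof of Theorem 3.* Lemma 4(ii) gives $\kappa\le sk$, so (i) and (ii) follow from Proposition 8. The same lemma gives $\kappa\le k+\sum_{q\ne p}\mu_q$. Hence, by (9) and (1),
$$N\le2dk+\sum_{q\ne p}\mu_q\le2d\,(N-\mu_p),$$
which is (iii). ∎

## 4. Syzygies of low degree

We now bound $\dim K$ in terms of $r$, independently of the number of singular points. Consider the Wronskian
$$\Psi=\vartheta(x_0)\,\vartheta^2(x_1)-\vartheta(x_1)\,\vartheta^2(x_0),$$
a form of degree $3r-1$.

**Lemma 9.** *If $r<e$, then $\Psi\ne0$.*

*Proof.* View $\vartheta(x)$ as a column vector, with Jacobian matrix $B(x)$. Suppose that $\Psi=0$. Since the coordinates are generic, $B(x)\vartheta(x)$ is then everywhere proportional to $\vartheta(x)$. So the orbits of $\vartheta$ lie on straight lines. Near a generic point $x$ we get
$$h(x+t\vartheta(x))=h(x),\qquad\vartheta(x+t\vartheta(x))=c(x,t)\,\vartheta(x),$$
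where $c$ is polynomial in $t$ and $c(x,0)=1$.

Let $u(t)$ be the row vector of partial derivatives of $h$ at $x+t\vartheta(x)$. Put $B=B(x)$ and $B_t=B(x+t\vartheta(x))$. Differentiating with respect to $x$ gives
$$u(t)(I+tB)=u(0),\qquad B_t(I+tB)=cB+\vartheta(x)\,\mathrm d_xc.$$
Since $u(0)\vartheta(x)=0$, we deduce that $u(0)B_t=c\,u(0)B(I+tB)^{-1}=c\,u(t)B$. Therefore
$$t\,u(0)B_t=c\,\big(u(0)-u(t)\big).$$

The left-hand side has degree at most $r$ in $t$, so $u(t)$ has degree less than $e$. Its coefficient of $t^e$ is the gradient of $h$ at $\vartheta(x)$. Hence $[\vartheta(x)]\in\operatorname{Sing}V$. This set is finite, so $\vartheta$ has a constant direction and $V$ is a cone, a contradiction. ∎

**Proposition 10.** *If $r<e$, then $\dim K\le(3r-1)e^{n-1}$. Consequently,*
$$N\le(2d-1)k+\frac{3r-1}{e}\,N.\tag{10}$$

*Proof.* Put $z_p=\vartheta(y_p)$. Then
$$\Psi=\vartheta(x_0)\,\vartheta(z_p)-z_p\,\vartheta^2(x_0),\tag{11}$$
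so $z_p\ne0$ by Lemma 9.

Let $\theta\in K$. Applying (8) to $\theta$ and to $\vartheta$, and cancelling $h_1$, we get $\omega z_p=\vartheta_0\,\theta(y_p)$ in $R_p$. The right-hand side vanishes in $Q_p$, because $\theta(y_p)\in J_p$ and $\vartheta_0f=0$ in $Q_p$. So $\omega$ annihilates both $f$ and $z_p$ in $Q_p$. By duality and the injectivity of (6),
$$\dim K\le\sum_p\dim\mathcal O_p/(J_p,z_p).\tag{12}$$

Let $G_i$ be the prime components of $E$ on $X$ for which $\delta_i=P^{n-1}\cdot G_i$ is positive, and let $\nu_i$ be their valuations. Choose a new line in the target of $\gamma$, generic also with respect to the $z_p$. Its preimage meets $E$ only at generic points of the $G_i$, and meets $G_i$ transversally at $\delta_i$ points. The ideal of the corresponding polar curve is contained in $J_p$. Hence
$$\dim\mathcal O_p/(J_p,z_p)\le\sum_{\pi(G_i)=p}\delta_i\,\nu_i(z_p).\tag{13}$$

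Since $\delta_i>0$, the valuation $\nu_i$ belongs to a divisor of the normalized blow-up of $J_p$, where $p=\pi(G_i)$. By (4) and (5), the field $v$ attached to $\vartheta$ preserves $J_p$. It therefore lifts to the blow-up, and by Seidenberg's theorem [Se] to its normalization. In the valuation ring of $\nu_i$, it preserves the ideal generated by $J_p$. This ideal is a positive power of the maximal ideal, so $v$ preserves the maximal ideal too. Thus $\nu_i(v(\varphi))\ge\nu_i(\varphi)$ for all $\varphi\in\mathcal O_p$.

It follows that $\nu_i(\vartheta(z_p))\ge\nu_i(z_p)$, and by (11) that $\nu_i(\Psi)\ge\nu_i(z_p)$. Since $P$ is nef, (12) and (13) now give
$$\dim K\le\sum_i\delta_i\,\nu_i(\Psi)\le(3r-1)\,H\cdot P^{n-1}=(3r-1)e^{n-1}.$$
Finally, (10) follows from (2), (7) and $\tau\le N-k$. ∎

## 5. Unstable bundles on the polar surface

It remains to bound $\kappa$ when $r$ is large. We use Bogomolov's theorem [B], in the manner of Reider [R] and of Lazarsfeld's bound for the gonality of complete intersections [L]. It says that a rank two bundle with $c_1^2>4c_2$, on a smooth complex projective surface, has an invertible subsheaf $\mathcal O(B)$ such that $2B-c_1$ has positive square and positive degree on ample classes.

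Let $T$ be the kernel of $(\xi_0,\xi_1,\xi_2):\mathcal O_\Sigma^3\to\mathcal O_\Sigma(P)$. Then $c_1(T)=-P$ and $c_2(T)=k$. Call an effective divisor $Z$ on $\Sigma$, supported on $E$, *admissible* if $T|_Z$ has a nowhere vanishing section. The divisor $M$ is admissible: on $M_p$, take the constant section $(1,x_1(p),x_2(p))$.

On a generically finite cover of $\Sigma$, we keep the same names for pulled back divisors and bundles. We divide intersection numbers by the degree of the cover.

**Lemma 11.** *Let $Z$ be admissible, let $t\in(0,1]$ be rational, and suppose that $(P+tZ)^2>4k$. Then there is a smooth projective generically finite cover $\Sigma'\to\Sigma$, with a nef divisor $A$ and a decomposition $tZ=Z_1+Z_2$ into effective divisors, such that:*

(i) $A\cdot H=r'H^2$ *for an integer $r'$ with $r\le r'<e/2$;*

(ii) $A\cdot P-A^2=k$, $\ A\cdot Z_2=0$, *and* $(P-A+Z_2)\cdot Z_1=0$.

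*Proof.* Adjoin roots of local equations of $Z$ and resolve equivariantly. This gives a generically Galois cover $\Sigma'$ on which $Z'=tZ$ is an integral divisor. The given section spans a trivial subbundle of $T|_{Z'}$, with quotient $\mathcal O_{Z'}(-P)$. The kernel of $T\to\mathcal O_{Z'}(-P)$ is a rank two bundle with $c_1=-P-Z'$ and $c_2=k$.

Apply Bogomolov's theorem to this kernel. Since $H$ is nef and big, and $H\cdot Z'=0$, we find on $\Sigma'$ a saturated invertible subsheaf of $T$ whose $H$-degree exceeds $-\frac12P\cdot H$. There is only one such subsheaf, since the tensor product of two different ones would inject into $\det T$. By Galois descent it comes, at the generic point, from a saturated invertible subsheaf $\mathcal B\subset T$ on $\Sigma$ of the same $H$-degree. By uniqueness again, $\mathcal B$ is invariant under $\operatorname{Aut}(\mathbb C/\mathbb K)$, hence defined over $\mathbb K$.

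The $\mathbb K$-variety $\Sigma\setminus E$ is the generic fiber, over the space of matrices $(a_0,\dots,a_n)$, of the incidence variety
$$\big\{(x,a_0,\dots,a_n):\ x\in\mathbb P^n\setminus\operatorname{Sing}V,\ \ \partial_{a_i}h(x)=0\text{ for }i\ge3\big\}.$$
This is a vector bundle over $\mathbb P^n\setminus\operatorname{Sing}V$. So its Picard group, and hence that of the generic fiber, is generated by $H$. Thus $\mathcal B\cong\mathcal O(-r'H)$ outside $E$, for an integer $r'<e/2$.

The inclusion $\mathcal B\subset\mathcal O^3$ is given outside $E$ by three sections of $\mathcal O(r'H)$. The surface $\{h_3=\dots=h_n=0\}\subset\mathbb P^n$ is a complete intersection, and $\Sigma\setminus E$ is the complement of a finite set in it. So these sections are restrictions of forms $u_0,u_1,u_2$ of degree $r'$, and
$$u_0h_0+u_1h_1+u_2h_2\in(h_3,\dots,h_n).$$
This gives a nonzero syzygy of degree $r'$. Hence $r'\ge r$.

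After blowing up $\Sigma'$, our subsheaf extends from the generic point to a subbundle:
$$0\to\mathcal O(-A)\to T\to\mathcal O(A-P)\to0.$$
The divisor $A$ is base point free and satisfies (i). Computing $c_2(T)$ gives $A\cdot P-A^2=k$.

The given section of $T|_{Z'}$ maps to a section $\sigma$ of $\mathcal O_{Z'}(A-P)$. After further blow-ups, the zero scheme of $\sigma$ is a divisor $Z_2\le Z'$. Put $Z_1=Z'-Z_2$. On $Z_2$ the given section trivializes $\mathcal O(-A)$. On $Z_1$ the section $\sigma$, divided by an equation of $Z_2$, trivializes $\mathcal O(A-P-Z_2)$. This proves (ii). ∎

**Proposition 12.** *If $Z$ is admissible and $t\in[0,1]$ is rational, then $(P+tZ)^2\le2k/\rho$. In particular,*
$$\kappa^2\le\Big(\frac2\rho-1\Big)kN.\tag{14}$$

*Proof.* Since $\rho\le\frac12$, we may assume that $(P+tZ)^2>4k$ and apply Lemma 11. Put
$$Z'=tZ,\qquad\lambda=r'/e\in[\rho,\tfrac12),\qquad U=P-A/\lambda.$$
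Then $U\cdot H=0$. Since $A^2\ge0$,
$$-U^2=\Big(\frac2\lambda-1\Big)k-\frac{1-2\lambda}{\lambda^2}A^2\le\Big(\frac2\rho-1\Big)k.$$

We have $P-A=(1-\lambda)P+\lambda U$. Also $(P-A)\cdot Z_2=U\cdot Z_2$, because $A\cdot Z_2=0$. So the last equality in Lemma 11(ii) becomes
$$(1-\lambda)\,P\cdot Z'=Z_2^2+Z_2\cdot(U-Z')-\lambda\,U\cdot Z'.$$
Completing squares, we get
$$\frac{1-\lambda}2\big(2P\cdot Z'+Z'^2+U^2\big)=\Big(Z_2+\frac{U-Z'}2\Big)^2+\frac{1-2\lambda}4\,(U+Z')^2.$$
Both classes on the right are orthogonal to $H$, so their squares are nonpositive by the Hodge index theorem. Hence
$$(P+Z')^2=k+2P\cdot Z'+Z'^2\le k-U^2\le2k/\rho.$$

Now take $Z=M$ and $t=\kappa/N$. By Lemma 4, $t\le1$ and $(P+tM)^2\ge k+2t\kappa-t^2N=k+\kappa^2/N$. This gives (14). ∎

*Proof of Theorem 1.* The last assertion is proved in Example 13 below. For the inequalities, put $x=k/N$ and $a=1-(2d-1)x$. We may assume that $x<1/(2d)$, so that $0<a<1$. By (9), (14) and (10),
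$$a^2\le\Big(\frac2\rho-1\Big)x,\qquad\text{and}\qquad a\le\frac{3r-1}e\ \text{ if }r<e.\tag{15}$$

In all cases $a\le3\rho$, this being trivial when $\rho=\frac12$. Hence $a^3\le6x<3/d$, and
$$2dx\ge1-a>1-\sqrt[3]{3/d}.$$
This is the second inequality.

For the first, suppose that $x\le1/(4d)$. Then $a>\frac12$, and (15) gives $2/\rho-1>d$. This is false if $\rho=\frac12$ or $r\ge2$, so $r=1$ and $e\ge3$. Now $\frac12<a\le2/e$ forces $e=3$. But then $x\le\frac1{16}$ and $a\ge\frac9{16}$, which contradicts $a^2\le5x\le\frac{80}{256}$. ∎

## 6. Some hypersurfaces of small polar degree

*Example 13.* Put $l=\lfloor d/2\rfloor$ and
$$h=x_2^{\,d-2l}\prod_{j=1}^{l}\big(x_0x_2+x_1^2+jx_2^2\big)+x_3^d+\dots+x_n^d.$$
For $n=2$ this is Płoski's curve [P]. It consists of $l$ smooth conics, together with a line if $d$ is odd, and any two components meet only at $p=(1:0:0)$. Its generic affine part is homotopy equivalent to a bouquet of $l$ circles. So $k=l$ by [DP, Th. 1], and $\mu_p=e^2-l$.

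For any $n$, the only singular point is $(1:0:\dots:0)$. Each additional variable multiplies its Milnor number by $e$. By (1), $k=le^{n-2}$, and in particular $V$ is not a cone. This completes the proof of Theorem 1.

These examples attain the bound $k\ge\lceil(d-1)^n/(2d)\rceil$ of Theorem 3(ii) for $n=2$ and all $d$, and for $(n,d)=(3,3)$. The bound is also attained for $(n,d)=(4,3)$, by the cubic threefold whose only singularity is $T_{2,6,6}$; see [V, App. B]. There $\mu=13$ and $k=3$. This shows that Example 13 does not always give the exact value of $k(n,d)$.

*Remark 14.* If all singularities of $V$ are weighted homogeneous, then the stronger bound $k\ge(d-2)(d-1)^{n-2}$ holds. We do not claim this as new. For $r<e$ it follows from the bounds of du Plessis and Wall [dPW] on $\tau$. In general it follows from the Eisenbud–Green–Harris conjecture, a proof of which is given in the preprint [O].

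Lemma 11 gives a short direct argument. In this case $h_0=\sum_{i\ge1}c_ih_i$ near each $p$, and the section $(1,-c_1,-c_2)$ shows that $E$ is admissible. If $N\le4k$, the bound is clear. Otherwise apply Lemma 11 to $P+E=eH$, and put $D=A+Z_1$. By part (ii) of that lemma and the Hodge index theorem,
$$k=D\cdot(eH-D)\ge r'(e-r')H^2\ge(e-1)e^{n-2}.$$

*Remark 15.* The inequality $k\ge(d-1)^n/(2d)$ thus holds when $V$ has one singular point (Theorem 3), when all its singularities are weighted homogeneous (Remark 14), and when $n=2$ [Sh]. For the remaining hypersurfaces we have proved it only up to the factor $\max\{\frac12,\,1-\sqrt[3]{3/d}\}$. We leave open whether this factor can be removed, as well as the exact value of $k(n,d)$.
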